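# A short proof of the Korevaar–Schoen and heat kernel characterizations of Sobolev and BV spaces on local trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudoin, Chen and Yang characterized the Sobolev and BV spaces of a uniform local tree by Korevaar–Schoen energies and by the heat kernel. We derive both characterizations, for all $1\le p<\infty$, from one elementary lemma about an infimum over paths. The proof uses no partition of unity, no diffusion process and no sub-Gaussian estimate. It also removes the $L^p$ term from their upper bound for the heat functional.

## 1. The result

### Setting

As in [BCY], $(X,d)$ is a connected, separable, locally compact metric space with a Radon measure $m$. Balls are open. We assume that for some $\iota,r_0\in(0,\infty]$:

**(T)** Every ball $B(x,\iota)$ is a real tree.

**(V)** $m(B(x,r))\asymp\Phi(r)$ for all $x\in X$ and $0<r<r_0$. Here $\Phi$ is an increasing homeomorphism of $[0,\infty)$ with $\Phi(2r)\lesssim\Phi(r)$.

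The volume function of [BCY] has this form once it is replaced by the comparable function $\int_0^r\Phi(s)\,ds/s$ and extended linearly, as is done there.

Unless stated otherwise, implicit constants depend only on $p$ and the constants in (V). A radius $r>0$ is *small* if $r\le r_1:=c\min(\iota,r_0)$, where $c>0$ is a sufficiently small constant depending only on those in (V).

For $d(x,y)<\iota$, the *arc* $[x,y]$ is the unique geodesic from $x$ to $y$. The length measure $\nu$ is arc length on the skeleton, the union of all open arcs. Countably many arcs cover the skeleton, so $\nu$ is $\sigma$-finite. It may be singular to $m$ and infinite on every ball.

A continuous function $u$ is *absolutely continuous* if it is so along every arc. Its arc-length derivative $\partial u$ is defined $\nu$-a.e., and neither $|\partial u|$ nor $\partial u\,\partial v$ depends on the orientation of the arcs. Put
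$$\mathcal E_p(u)=\int|\partial u|^p\,d\nu .$$
The space $W^{1,p}$ consists of the absolutely continuous $u\in L^p=L^p(m)$ with $\mathcal E_p(u)<\infty$. For $p>1$, let $\overline{\mathcal E}_p$ equal $\mathcal E_p$ on $W^{1,p}$ and $+\infty$ on the rest of $L^p$. For $p=1$, let
$$\overline{\mathcal E}_1(f)=\inf\Big\{\liminf_n\mathcal E_1(u_n):\ u_n\in W^{1,1},\ u_n\to f\text{ in }L^1\Big\}.$$
This is the total variation $\|\partial f\|(X)$, and $BV$ is the subspace of $L^1$ where it is finite.

When $X$ is proper, $p_t(x,y)$ denotes the heat kernel of $(\mathcal E_2,W^{1,2})$; its construction is recalled in §5.1. With $\Psi_p(r)=r^{p-1}\Phi(r)$, the two functionals of [BCY] are
$$E_p(f,r)=\frac1{\Psi_p(r)}\int_X\frac1{m(B(x,r))}\int_{B(x,r)}|f(x)-f(y)|^p\,dm(y)\,dm(x),$$
$$N_p(f,t)=\frac1{\Psi_p(\Psi_2^{-1}(t))}\iint|f(x)-f(y)|^p\,p_t(x,y)\,dm(x)\,dm(y).$$

### Statements

**Theorem 1.** *Let $1\le p<\infty$ and $f\in L^p$. Then, with infinite values allowed,*
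$$\sup_{0<r\le r_1}E_p(f,r)\ \lesssim\ \overline{\mathcal E}_p(f)\ \lesssim\ \liminf_{r\to0}E_p(f,r).$$
*If $X$ is proper, then for every $T<\infty$, with a constant $C_T$ independent of $f$,*
$$C_T^{-1}\sup_{0<t\le T}N_p(f,t)\ \le\ \overline{\mathcal E}_p(f)\ \lesssim\ \liminf_{t\to0}N_p(f,t).$$
*In particular, each functional has a finite upper limit at $0$ exactly when $f\in W^{1,p}$ (for $p>1$) or $f\in BV$ (for $p=1$). If $\iota=r_0=\infty$, the suprema may be taken over all $r>0$ and all $t>0$.*

This contains the main results of [BCY], namely Theorems 3.7, 3.8 and 4.8, and their global version, Theorem 5.3. We prove it by comparing both functionals with the monotone quantity
$$K_p(f,r)=\inf_{u\in W^{1,p}}\Big\{\frac{\|f-u\|_p^p}{\Psi_p(r)}+\mathcal E_p(u)\Big\}.$$

**Theorem 2.** *Let $1\le p<\infty$ and $f\in L^p$.*

*(a) $E_p(f,r)\asymp K_p(f,r)$ for all small $r$.*

*(b) $K_p(f,r)$ increases to $\overline{\mathcal E}_p(f)$ as $r\downarrow0$.*

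*(c) If $X$ is proper, $N_p(f,\Psi_2(r))\asymp K_p(f,r)$ for all small $r$.*

Theorem 1 with $T=\Psi_2(r_1)$ follows at once. Larger $T$ are covered by the inequality $N_p(f,2t)\le2^pN_p(f,t)$, which follows from (10) below. When $\iota=r_0=\infty$, every radius is small.

### Previous proofs and what is new

The characterizations are due to Baudoin, Chen and Yang [BCY], following the case of the Vicsek set [BC].

Their Korevaar–Schoen proof constructs bump functions by counting the long branches that cross a sphere. It assembles these into a controlled partition of unity and estimates a discrete convolution, as in [Bau]. The later extension to snowtrees for $p>1$ [CV] follows the same scheme. General criteria such as [Sh] take a capacity estimate as a hypothesis.

Their heat kernel proof constructs the diffusion and estimates Green functions and exit times. It then invokes arguments of Kumagai [Ku] and Barlow [Bar] for escape probabilities and sub-Gaussian bounds. Under global hypotheses, such bounds also follow from Eriksson-Bique's solution of the resistance conjecture [EB], a much deeper result.

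Our contribution is a proof that avoids these steps.

| Ingredient in [BCY] | Replacement here |
|---|---|
| Bump functions, bounded-overlap covers, partition of unity, discrete convolution | One infimum over paths (Lemma 3) |
| Completeness and reflexivity of $W^{1,p}$, Mazur's lemma | One weak limit in $L^p(\nu)$ |
| Regularity of the form, the diffusion, Green functions, exit times | Lemma 3 applied to an indicator |
| Escape estimates and sub-Gaussian upper bounds | Lemma 3 applied to a distance function, and one energy identity |

Beyond elementary real and functional analysis, we use two textbook facts: a proper length space is geodesic, and a closed, densely defined Markovian form generates a symmetric sub-Markov semigroup [FOT, §§1.3–1.4]. No lemma of [BCY] is assumed. Their sub-Gaussian and gradient estimates, which are of independent interest, are neither used nor reproved.

The conclusion is also slightly stronger. On local trees, [BCY] bound $N_p$ by $\|f\|_p^p+\overline{\mathcal E}_p(f)$, and they drop the first term only for global trees with global volume control.

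Several ideas are borrowed:

- The infimum over paths is the classical way to turn a density into a function [HK, Ch].
- The set $G$ below plays the role of a trimmed real tree [EPW].
- The weighted identity in §5.3 is Agmon's [Ag]. See [MS] for exponential weights on fractals.
- Theorem 2(a) for $\Phi$ a power is [BCY, Theorem 3.11], in the spirit of [GKS]. On graphs, a scale-by-scale comparison of the two functionals is derived from sub-Gaussian bounds in [ABC].
- The easy estimate (4) and the passage from the diagonal to its neighbourhood in §5.2 are essentially as in [BCY].

## 2. The key lemma

We use two elementary facts.

**(F1)** A path from $a$ to $b$ inside a ball of radius $\iota$ covers $[a,b]$. Indeed, its image contains a simple curve from $a$ to $b$, and in a real tree that curve is the geodesic.

**(F2)** Let $u$ be continuous and let $g\ge0$ be integrable on arcs. If $|u(x)-u(y)|\le\int_{[x,y]}g\,d\nu$ for every arc, then $u$ is absolutely continuous and $|\partial u|\le g$ $\nu$-a.e. This is Lebesgue differentiation along each arc.

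The lemma says that any bounded function can be changed, by no more than its oscillation at scale $r$, into one whose gradient lives on a thin set.

**Lemma 3.** *For each small $r$ there is a Borel set $G=G_r$ with*
$$\nu(G\cap B(x,8r))\lesssim r\qquad\text{for all }x\in X\tag{1}$$
*and with the following property. Let $h:X\to\mathbb R$ be bounded, and put $\omega(x)=\sup_{a,b\in B(x,4r)}|h(a)-h(b)|$. Then there is a locally Lipschitz function $u$ such that*
$$h-\omega\le u\le h\ \text{ everywhere},\qquad|\partial u|\le r^{-1}\omega\,\mathbf 1_G\quad\nu\text{-a.e.}$$

*Proof.* Let $Z\subset X$ be a maximal set with mutual distances at least $r$. Let $G$ be the union of the arcs $[v,w]$ with $v,w\in Z$ and $d(v,w)<5r$. Such an arc meeting $B(x,8r)$ has both ends in $B(x,13r)$. The balls $B(v,r/2)$, $v\in Z$, are disjoint, so (V) bounds the number of these ends. This proves (1).

The function $\omega$ is bounded and lower semicontinuous. Put $g=r^{-1}\omega\mathbf 1_G$. We claim that
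$$|h(a)-h(b)|\le\int_{[a,b]}g\,d\nu\qquad\text{whenever }d(a,b)=3r.\tag{2}$$
Choose $v,w\in Z$ with $d(a,v)<r$ and $d(b,w)<r$. By (F1), $[a,b]\subset[a,v]\cup[v,w]\cup[w,b]$. Since $[v,w]\subset G$, this gives $\nu(G\cap[a,b])\ge r$. Also $\omega\ge|h(a)-h(b)|$ on $[a,b]$, so (2) holds.

Now define
$$u(x)=\inf\Big\{h(y)+\int_\gamma g\,ds:\ y\in X,\ \gamma\text{ a rectifiable path from }y\text{ to }x\Big\}.$$
The constant path gives $u\le h$.

Given any $y$ and $\gamma$, put $a_0=y$, and let $a_{i+1}$ be the first point of $\gamma$ after $a_i$ at distance $3r$ from $a_i$. The process stops at some $a_n$ with $d(a_n,x)<3r$. By (F1), the piece of $\gamma$ from $a_i$ to $a_{i+1}$ covers $[a_i,a_{i+1}]$. Summing (2) over the pieces gives
$$h(y)+\int_\gamma g\,ds\ \ge\ h(a_n)\ \ge\ h(x)-\omega(x).$$
Thus $u\ge h-\omega$.

Finally, appending an arc to a path shows that $|u(x)-u(x')|\le\int_{[x,x']}g\,d\nu$. Hence $u$ is locally Lipschitz, and (F2) gives $|\partial u|\le g$. ∎

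## 3. Proof of Theorem 2(a)

Write
$$D(f,R)=\iint_{d(x,y)<R}|f(x)-f(y)|^p\,dm\,dm,\qquad V(R)=\sup_x m(B(x,R)).$$
By (V), $E_p(f,r)\asymp D(f,r)/(\Phi(r)\Psi_p(r))$.

**The bound $E_p\lesssim K_p$.** Let $u\in W^{1,p}$, and suppose that $x$ and $y$ are joined by a geodesic of length less than $R$. Hölder's inequality along it gives
$$|u(x)-u(y)|^p\le R^{p-1}\int_{B(x,R)\cap B(y,R)}|\partial u|^p\,d\nu.\tag{3}$$
By Tonelli's theorem,
$$D(u,R)\le R^{p-1}V(R)^2\,\mathcal E_p(u).\tag{4}$$
This holds for $R\le\iota$, and for all $R$ if $X$ is geodesic. Also $D(f-u,r)\le2^pV(r)\|f-u\|_p^p$. Writing $f=(f-u)+u$ and minimizing over $u$ gives $E_p(f,r)\lesssim K_p(f,r)$, in fact for all $r<\min(\iota,r_0)$.

**The bound $K_p\lesssim E_p$.** Let $h(x)$ be the mean of $f$ over $B(x,r)$. It is bounded, by Hölder's inequality and (V). Take $\omega$ and $u$ from Lemma 3. Jensen's inequality gives
$$\|f-h\|_p^p\lesssim\frac{D(f,r)}{\Phi(r)},\qquad
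\omega(x)^p\lesssim\frac1{\Phi(r)^2}\iint_{B(x,5r)^2}|f(y)-f(z)|^p\,dm\,dm .$$
Integrate the second inequality in $x$, first against $m$ and then against $\nu|_G$. By Tonelli's theorem, (V) and (1),
$$\int_X\omega^p\,dm\lesssim\frac{D(f,10r)}{\Phi(r)},\qquad
\int_G\omega^p\,d\nu\lesssim\frac{r\,D(f,10r)}{\Phi(r)^2}.$$
Since $|f-u|\le|f-h|+\omega$ and $|\partial u|\le r^{-1}\omega\mathbf 1_G$, we have $u\in W^{1,p}$ and
$$K_p(f,10r)\le\frac{\|f-u\|_p^p}{\Psi_p(r)}+\mathcal E_p(u)\lesssim\frac{D(f,10r)}{\Phi(r)\Psi_p(r)}\lesssim E_p(f,10r).\qquad∎$$

## 4. Proof of Theorem 2(b)

Monotonicity is clear. Let $J(f)$ be the infimum of $\liminf_n\mathcal E_p(u_n)$ over all sequences $u_n\in W^{1,p}$ converging to $f$ in $L^p$. Testing $K_p$ with such sequences gives $K_p(f,r)\le J(f)$.

Conversely, suppose $M=\lim_{r\to0}K_p(f,r)$ is finite. Choose $u_r$ with $\Psi_p(r)^{-1}\|f-u_r\|_p^p+\mathcal E_p(u_r)\le M+r$. Then $u_r\to f$ in $L^p$, so $J(f)\le M$. Hence $K_p(f,r)\uparrow J(f)$.

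For $p=1$, $J=\overline{\mathcal E}_1$ by definition. For $p>1$, constant sequences give $J\le\overline{\mathcal E}_p$, and it remains to prove the reverse inequality.

Let $u_n\to f$ in $L^p$ with $\mathcal E_p(u_n)\to M<\infty$. Along a subsequence, $u_n\to f$ pointwise on a set $Y$ of full measure, which is dense by (V), and $|\partial u_n|\to g$ weakly in $L^p(\nu)$. Then $\int g^p\,d\nu\le M$. For $x,y\in Y$ with $d(x,y)<\iota$,
$$|f(x)-f(y)|\le\int_{[x,y]}g\,d\nu\le M^{1/p}d(x,y)^{1-1/p}.$$
So $f|_Y$ extends continuously to $X$. The first inequality extends to every arc $[x,y]$: approximate $x,y$ by $x',y'\in Y$ and use $[x',y']\subset[x',x]\cup[x,y]\cup[y,y']$. By (F2), $f\in W^{1,p}$ and $\mathcal E_p(f)\le M$. ∎

## 5. Proof of Theorem 2(c)

### 5.1. Preliminaries

We may assume that $X$ is geodesic. Indeed, the induced length metric is finite because $X$ is connected. It dominates $d$ and agrees with $d$ on each $B(x,\iota)$. It is therefore proper, hence geodesic. Passing to it changes neither the small balls nor $\nu$, $K_p$ and $N_p$.

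The form $\mathcal E=\mathcal E_2$ on $W^{1,2}$ is closed, since it is lower semicontinuous by §4. It is Markovian, since truncation does not increase $|\partial u|$. It is densely defined: for $h\in C_c(X)$, the functions $u$ of Lemma 3 lie in $W^{1,2}$ and tend to $h$ in $L^2$ as $r\to0$. Let $P_s=e^{-sH}$ be its semigroup.

Fix a small $r$, and put
$$t=\Psi_2(r)=r\Phi(r),\qquad Q(w)=\|w\|_2^2+t\,\mathcal E(w).$$
Let $w\in W^{1,2}$. Average the inequality $w(x)^2\le2w(y)^2+2|w(x)-w(y)|^2$ over $y\in B(x,r)$ and use (3). This gives
$$\Phi(r)\,w(x)^2\lesssim\int_{B(x,r)}w^2\,dm+t\int_{B(x,r)}|\partial w|^2\,d\nu .$$
Taking the supremum over $x$, or integrating over $G_r$ and using (1), we obtain a constant $C_0$ such that
$$\Phi(r)\|w\|_\infty^2\le C_0Q(w),\tag{5}$$
$$t\,r^{-2}\int_{G_r}w^2\,d\nu\le C_0Q(w).\tag{6}$$

For $s>0$, the spectral theorem and (5) show that $\varphi\mapsto P_s\varphi(x)$ is a bounded functional on $L^2$. Let $p_s(x,\cdot)$ represent it. Then $p_s(x,\cdot)=P_{s/2}\,p_{s/2}(x,\cdot)$ lies in $W^{1,2}$, and its continuous version is
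$$p_s(x,y)=\langle p_{s/2}(x,\cdot),p_{s/2}(y,\cdot)\rangle .$$
This is the heat kernel. It is symmetric and nonnegative, has mass at most $1$, and satisfies the Chapman–Kolmogorov equation.

### 5.2. The bound $K_p\lesssim N_p$

Fix $x$ and let $R=Ar$, with $A\ge1$ to be chosen. Apply Lemma 3 at scale $R$ to $h=\mathbf 1_{B(x,4R)}$. Here $\omega(x)=0$ and $\omega\le\mathbf 1_{B(x,8R)}$, so
$$u(x)=1,\qquad|u|\le\mathbf 1_{B(x,8R)},\qquad\mathcal E(u)\lesssim1/R.$$
Since $(1+\lambda)(1-e^{-\lambda/2})^2\le2\lambda$ for $\lambda\ge0$, the spectral theorem gives $Q(u-P_{t/2}u)\le2t\,\mathcal E(u)$. By (5),
$$|1-P_{t/2}u(x)|^2\le2C_0\,r\,\mathcal E(u)\lesssim1/A.$$
Fix $A$ so large that this forces $P_{t/2}u(x)\ge\frac12$. By Cauchy–Schwarz,
$$\tfrac14\le\langle p_{t/2}(x,\cdot),u\rangle^2\le p_t(x,x)\,m(B(x,8R)).$$
Thus $\Phi(r)\,p_t(x,x)\ge4\varepsilon$ for a constant $\varepsilon\in(0,1)$.

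The spectral theorem also gives $\mathcal E(p_t(x,\cdot))\le t^{-1}\|p_{t/2}(x,\cdot)\|_2^2=p_t(x,x)/t$. So for $d(x,y)<\varepsilon r$, (3) yields
$$|p_t(x,y)-p_t(x,x)|^2\le\frac{\varepsilon\,p_t(x,x)}{\Phi(r)}\le\frac{p_t(x,x)^2}4 .$$
Hence $p_t(x,y)\ge2\varepsilon/\Phi(r)$ for such $y$. By part (a) and monotonicity,
$$N_p(f,t)\gtrsim E_p(f,\varepsilon r)\gtrsim K_p(f,\varepsilon r)\ge K_p(f,r).$$

### 5.3. The bound $N_p\lesssim K_p$

**Step 1: the resolvent kernel decays exponentially.** Fix $x$. By (5), there is $k_x\in W^{1,2}$ with $Q(k_x,w)=w(x)$ for all $w\in W^{1,2}$.

Apply Lemma 3 to $h=\min\{d(x,\cdot)/(8r),\,n\}$, for which $\omega\le1$. Put $\psi=\kappa u$ with $\kappa=(2C_0)^{-1/2}$. Then $\psi$ is bounded, $\psi(x)\le0$, and $\psi\ge\kappa(h-1)$. By (6),
$$t\int w^2|\partial\psi|^2\,d\nu\le\tfrac12Q(w)\qquad\text{for all }w\in W^{1,2}.\tag{7}$$
In particular, multiplication by $e^\psi$ preserves $W^{1,2}$.

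Let $v=e^\psi k_x$. The product rule gives $\partial(e^{-\psi}v)\,\partial(e^\psi v)=|\partial v|^2-v^2|\partial\psi|^2$. Hence, by (7) and (5),
$$\|v\|_\infty\ge e^{\psi(x)}v(x)=Q(k_x,e^\psi v)=Q(v)-t\int v^2|\partial\psi|^2\,d\nu\ge\frac{\Phi(r)}{2C_0}\|v\|_\infty^2 .$$
So $\|v\|_\infty\le2C_0/\Phi(r)$. Letting $n\to\infty$ and putting $\beta=\kappa/8$, we get
$$k_x(y)\lesssim\Phi(r)^{-1}e^{-\beta d(x,y)/r}.\tag{8}$$

For $\varphi\in L^2$ we have $(I+tH)^{-1}\varphi(x)=Q(k_x,(I+tH)^{-1}\varphi)=\langle k_x,\varphi\rangle$. Thus $k_x(y)$ is the kernel of $(I+tH)^{-1}=t^{-1}\int_0^\infty e^{-s/t}P_s\,ds$, and so
$$\frac1t\int_0^tp_s(x,y)\,ds\le e\,k_x(y)\qquad\text{for a.e. }(x,y).\tag{9}$$

**Step 2: a time average suffices.** Put $F(f,s)=\iint|f(x)-f(y)|^p\,p_s(x,y)\,dm\,dm$. Integrate the inequality
$$|f(x)-f(y)|^p\le2^{p-1}\big(|f(x)-f(z)|^p+|f(z)-f(y)|^p\big)$$
against $p_s(x,z)\,p_{s'}(z,y)$ in all three variables. This gives
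$$F(f,s+s')\le2^{p-1}\big(F(f,s)+F(f,s')\big)\qquad\text{for all }s,s'>0.\tag{10}$$
Take $s'=t-s$ and average over $s\in(0,t)$. By (8) and (9),
$$F(f,t)\le\frac{2^p}t\int_0^tF(f,s)\,ds\lesssim\frac1{\Phi(r)}\iint|f(x)-f(y)|^pe^{-\beta d(x,y)/r}\,dm\,dm.\tag{11}$$

**Step 3: summation.** By (V), there is a constant $L$ such that every ball of radius $2R$ is covered by $L$ balls of radius $R$, provided $3R<\min(\iota,r_0)$. Fix $A'\ge1$ with $e^{\beta A'}\ge2L^2$, and let $R=A'r$.

Since $X$ is geodesic, $B(x,(n+1)R)$ lies in the $R$-neighbourhood of $B(x,nR)$. By induction, $B(x,nR)$ is covered by $L^{n-1}$ balls of radius $R$. Hence $V(nR)\lesssim L^n\Phi(r)$.

Apply (11) to $u\in W^{1,p}$ and split the integral into the shells $(n-1)R\le d(x,y)<nR$. By (4),
$$F(u,t)\lesssim\frac1{\Phi(r)}\sum_{n\ge1}\frac{D(u,nR)}{(2L^2)^{n-1}}
\lesssim\Psi_p(r)\,\mathcal E_p(u)\sum_{n\ge1}\frac{n^{p-1}}{2^n}
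\lesssim\Psi_p(r)\,\mathcal E_p(u).$$
Also $F(f-u,t)\le2^p\|f-u\|_p^p$. Writing $f=(f-u)+u$ and minimizing over $u$ gives
$$N_p(f,t)=F(f,t)/\Psi_p(r)\lesssim K_p(f,r).$$
This completes the proof of Theorem 2, and hence of Theorem 1. ∎
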